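\documentclass[12pt]{amsart}
\usepackage[margin=23mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\edp}{\mathcal{E}_D^p}
\newcommand{\hdp}{\mathcal{H}_{\partial D}^p}
\newcommand{\vdp}{\mathcal{V}^{1,p}(D)}

\title[A short proof of the Douglas formula]{A short proof of the Douglas formula in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We derive the $L^p$ Douglas identity of Bogdan, Fafu\l a and Rutkowski, for $1<p<\infty$, from a formula valid at each boundary point.
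\end{abstract}
\maketitle

\section{Introduction}
Douglas \cite{Dou} computed the Dirichlet integral of a harmonic function $u$ in the unit disk $\mathbb D$ from its boundary values $g$:
\[
\int_{\mathbb D}|\nabla u(x)|^2\,dx=\frac1{2\pi}\int_{\partial\mathbb D}\int_{\partial\mathbb D}\frac{(g(z)-g(w))^2}{|z-w|^2}\,dz\,dw .
\]
A version for all Greenian domains is due to Doob \cite[Theorem 9.2]{Doob}; for other approaches to the quadratic case see Chen and Fukushima \cite[Section 5.8]{CF} and Kajino and Murugan \cite{KM}. Bogdan, Fafu\l a and Rutkowski \cite{BFR} found a nonlinear version. For $1<p<\infty$ and a bounded $C^{1,1}$ domain $D\subset\R^d$, $d\ge2$, it reads
\begin{equation}\label{eq:douglas}
\int_D|u|^{p-2}|\nabla u|^2\,dx=\frac1{2(p-1)}\int_{\partial D}\int_{\partial D}\big(g(z)^{\fr{p-1}}-g(w)^{\fr{p-1}}\big)\big(g(z)-g(w)\big)\gamma(w,z)\,dz\,dw,
\end{equation}
where $a^{\fr{\kappa}}=|a|^\kappa\sgn a$ and $\gamma$ is the normal derivative of the Poisson kernel $P$. Related results for nonlocal operators and for general Dirichlet forms are given in \cite{BGPR,GK}.

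This note contains a short proof of \eqref{eq:douglas} in both of the forms established in \cite{BFR}. Theorem~\ref{th:main} starts from $g$ and Theorem~\ref{th:trace} starts from $u$. They contain, respectively, Theorems 3 and 10 of the arXiv version of \cite{BFR}.

Here is the idea. Let $\mu=p(p-1)|u|^{p-2}|\nabla u|^2$, let $G$ be the Green function, and let $F_p$ be the Bregman divergence of $|\cdot|^p$. The Hardy--Stein identity can be read as a minimum formula:
\[
\int_DG(x,y)\mu(y)\,dy=\min_{a\in\R}\int_{\partial D}F_p(a,g(z))P(x,z)\,dz,\qquad x\in D.
\]
We show that it persists at every boundary point:
\begin{equation}\label{eq:local}
\int_DP(y,w)\mu(y)\,dy=\min_{a\in\R}\int_{\partial D}F_p(a,g(z))\gamma(w,z)\,dz,\qquad w\in\partial D.
\end{equation}
For almost every $w$ the minimum is attained at $a=g(w)$, and integration in $w$ gives \eqref{eq:douglas}. To reach the boundary we write $\min\{P(\cdot,w),cG(x_0,\cdot)\}$ as a Green potential, integrate against its measure, and let $c\to\infty$. Both inequalities in \eqref{eq:local} then come from monotone convergence and Fatou's lemma.

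In \cite{BFR} the boundary is approached along normals, and a limit must then be interchanged with an integral. This requires the bound $\int_{\partial D}G(w+t\vec n_w,y)\,dw\le Ct$, whose proof is the longest part of the argument. It rests on sharp Green function estimates and treats $d=2$ separately. Here that step disappears. We also dispense with martingale convergence, the boundary Harnack principle, nontangential limits and, in the trace theorem, fine boundary functions. Our tools are the classical facts listed in Section~\ref{sec:prelim} and the basic theory of Sobolev traces. Neither the case $p=2$ nor the Hardy--Stein identity is assumed.

Several ideas are borrowed. The plan of passing to the boundary in the Hardy--Stein identity, with the help of a variance formula and Fatou's lemma, is that of \cite{BFR}; compare \cite[(9.4)]{Doob} for $p=2$. The identity itself is due to Bogdan, Dyda and Luks \cite{BDL}, and Klimsiak and Rozkosz \cite{KR} treat general convex functions. That the mean minimizes an expected Bregman divergence is well known \cite{BGW}. Our passage to the boundary adapts Na\"\i m's description of the lower limit of a potential divided by $G(x_0,\cdot)$ at a Martin boundary point; see \cite{Naim} and \cite[Chapter 9]{AG}. What we need of it is proved in a few lines below. Finally, for $p=2$ and holomorphic functions, \eqref{eq:local} corresponds to the local Douglas formula of Richter and Sundberg \cite[Proposition 2.2]{RS} in the disk. Kujur and Reza \cite{KuR} recently extended that formula to the ball of $\mathbb C^n$, using Green function estimates and the subharmonicity of $|\nabla u|^2$. The averaging over small caps in Proposition~\ref{prop:local} has a counterpart in their paper.

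Section~\ref{sec:prelim} fixes the notation and the classical input. The Douglas identity is proved in Section~\ref{sec:douglas} and the trace theorem in Section~\ref{sec:trace}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $1<p<\infty$, $d\ge2$, and $0\cdot\infty=0$. Boundary data are real-valued Borel functions. The symbols $\lesssim$, $\gtrsim$ and $\approx$ denote inequalities up to positive constant factors.

\subsection{Geometry}
Let $D\subset\R^d$ be a bounded $C^{1,1}$ domain. (A bounded $C^{1,1}$ open set has finitely many components, with disjoint closures, and \eqref{eq:douglas} for such a set follows by summing over them.) We write $\delta(x)$ for the distance from $x$ to $\partial D$, $\vec n_w$ for the inward unit normal at $w\in\partial D$, and $dz$, $dw$ for the surface measure. The cap $S_r(w)=\partial D\cap B(w,r)$ has measure $|S_r(w)|\approx r^{d-1}$ for small $r$. For $g\in L^1(\partial D)$, Lebesgue's differentiation theorem \cite[Section 1.7]{EG} gives
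\begin{equation}\label{eq:leb}
g_r(w):=\frac1{|S_r(w)|}\int_{S_r(w)}g(z)\,dz\longrightarrow g(w)\quad\text{as }r\to0,\text{ for a.e. }w\in\partial D.
\end{equation}

\subsection{Potential theory}
The Green function $G$ of $-\Delta$ in $D$ is positive and symmetric. It is infinite on the diagonal, and $G(x,\cdot)$ vanishes continuously on $\partial D$. We put $G\nu(x)=\int_DG(x,y)\,\nu(dy)$, and likewise for densities. Three standard facts will be used.

\emph{Riesz decomposition} \cite[Section 4.4]{AG}. If $s\ge0$ is finite and superharmonic in $D$, then $\nu=-\Delta s$ is a nonnegative measure and $s=G\nu+h$, where $h\ge0$ is harmonic.

\emph{Boundary regularity} \cite[Corollary 8.36]{GT}. If $B$ is an open ball and $h$ is harmonic in $D\cap B$ and vanishes continuously on $\partial D\cap B$, then $\nabla h$ extends continuously to $\overline D\cap B$. (The $W^{1,2}$ assumption of \cite{GT} holds locally, by Caccioppoli's inequality.) By the mean value theorem, $h(x)/\delta(x)$ then tends to $\nabla h(w)\cdot\vec n_w$ as $D\ni x\to w\in\partial D\cap B$.

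\emph{The Poisson kernel.} The kernel $P(x,z)=\lim_{y\to z}G(x,y)/\delta(y)$ is harmonic in $x$ and satisfies
\begin{equation}\label{eq:poisson}
P(x,z)\approx\delta(x)|x-z|^{-d},\qquad x\in D,\ z\in\partial D;
\end{equation}
see \cite[Chapter 8]{Kra} and \cite{Zhao}. The Poisson integral $P[g](x)=\int_{\partial D}g(z)P(x,z)\,dz$ is harmonic for $g\in L^1(\partial D)$, and it solves the Dirichlet problem for continuous $g$. In particular, $P[1]=1$.

Since $G(x_0,\cdot)/\delta$ has a positive limit at each boundary point, compactness gives
\begin{equation}\label{eq:hopf}
G(x_0,x)\gtrsim\delta(x),\qquad x\in D,
\end{equation}
for each fixed $x_0\in D$.

\subsection{Feller kernel}
By \eqref{eq:poisson}, $P(\cdot,z)$ vanishes continuously on $\partial D\setminus\{z\}$. Boundary regularity therefore shows that its normal derivative, the Feller kernel, exists, and \eqref{eq:poisson} gives its size:
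\begin{equation}\label{eq:gamma}
\gamma(w,z):=\lim_{D\ni x\to w}\frac{P(x,z)}{\delta(x)}\approx|w-z|^{-d},\qquad w,z\in\partial D,\ w\ne z.
\end{equation}
The symmetry of $\gamma$ will come out of Lemma~\ref{lem:nu}.

\subsection{Bregman divergence}
For $a,b\in\R$ let
\[
F_p(a,b)=|b|^p-|a|^p-pa^{\fr{p-1}}(b-a)=p(p-1)\int_a^b(b-t)|t|^{p-2}\,dt .
\]
This function is continuous, nonnegative and convex in $b$, and it vanishes only when $a=b$. From $F_p(a,b)=|b|^p+(p-1)|a|^p-pa^{\fr{p-1}}b$ we see that $F_p(a,b)\to\infty$ as $|a|\to\infty$, that $F_p(a,b)\ge\frac12|b|^p-C(a,p)$, and that
\begin{equation}\label{eq:sym}
F_p(a,b)+F_p(b,a)=p\big(a^{\fr{p-1}}-b^{\fr{p-1}}\big)(a-b).
\end{equation}

\section{The Douglas identity}\label{sec:douglas}
For $u$ harmonic in $D$ and $g\colon\partial D\to\R$, set $\mu=p(p-1)|u|^{p-2}|\nabla u|^2$ and
\[
\edp[u]=\int_D\mu(y)\,dy,\qquad
\hdp[g]=\int_{\partial D}\int_{\partial D}F_p(g(w),g(z))\gamma(w,z)\,dz\,dw .
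\]
All integrals of nonnegative functions are allowed to be infinite. We begin with the Hardy--Stein identity, in the form which exhibits the minimum.

\begin{lemma}\label{lem:HS}
If $g\in L^1(\partial D)$ and $u=P[g]$, then
\begin{equation}\label{eq:HS}
\int_{\partial D}F_p(a,g(z))P(x,z)\,dz=G\mu(x)+F_p(a,u(x)),\qquad x\in D,\ a\in\R.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Phi\in C^2(\R)$ satisfy $\Phi''(t)=p(p-1)\min\{|t|^{p-2},(k-|t|)_+\}$. Then $\Phi$ is convex and Lipschitz, say with constant $L$. As $k\to\infty$,
\[
F(a,b):=\Phi(b)-\Phi(a)-\Phi'(a)(b-a)=\int_a^b(b-t)\Phi''(t)\,dt
\]
increases to $F_p(a,b)$, and $\mu_\Phi:=\Phi''(u)|\nabla u|^2$ increases to $\mu$. So it is enough to prove \eqref{eq:HS} for $F$ and $\mu_\Phi$. By the definition of $F$, the left-hand side then equals $J_g(x)+F(a,u(x))$, where
\[
J_g:=P[\Phi(g)]-\Phi(P[g]).
\]
We have $J_g\ge0$ by Jensen's inequality, and $-\Delta J_g=\mu_\Phi$. Hence $J_g=G\mu_\Phi+h$ with $h\ge0$ harmonic. If $f\in C(\partial D)$, then $J_f$ vanishes continuously on $\partial D$ and $h\le J_g\le J_f+2LP[|g-f|]$. The maximum principle yields $h\le2LP[|g-f|]$. Letting $f\to g$ in $L^1(\partial D)$, we get $h=0$.
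\end{proof}

The next lemma carries \eqref{eq:HS} to the boundary. Fix $x_0\in D$ and $w\in\partial D$, and put $\varphi=G(x_0,\cdot)/P(x_0,w)$. Then $\varphi(x)/\delta(x)\to1$ as $x\to w$, so
\begin{equation}\label{eq:ratio}
\lim_{x\to w}\frac{P(x,z)}{\varphi(x)}=\gamma(w,z),\qquad z\in\partial D\setminus\{w\}.
\end{equation}

\begin{lemma}\label{lem:nu}
There are measures $\nu_1,\nu_2,\dots$ on $D$ and a constant $C$ such that:
\begin{itemize}
\item[(a)] $G\nu_n$ increases to $P(\cdot,w)$;
\item[(b)] $\varphi\,d\nu_n$ is a probability measure carried by a set $A_n\subset B(w,Cn^{-1/d})\setminus\{x_0\}$;
\item[(c)] $\int_DP(x,z)\,\nu_n(dx)\le\gamma(z,w)$ for $z\in\partial D\setminus\{w\}$.
\end{itemize}
Furthermore, $\gamma$ is symmetric.
\end{lemma}
\begin{proof}
The function $\min\{P(\cdot,w),n\varphi\}$ is nonnegative and superharmonic, and it vanishes continuously on $\partial D$. By the maximum principle its Riesz decomposition has no harmonic part, so
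\[
\min\{P(\cdot,w),n\varphi\}=G\nu_n
\]
for some measure $\nu_n$. This gives (a).

As $\varphi(x_0)=\infty$, we have $\int\varphi\,d\nu_n=G\nu_n(x_0)/P(x_0,w)=1$. On the open set $\{P(\cdot,w)<n\varphi\}$ the function $G\nu_n$ is harmonic, so $\nu_n$ is carried by $A_n=\{x\in D:n\varphi(x)\le P(x,w)\}$. For $x\in A_n$, \eqref{eq:hopf} and \eqref{eq:poisson} give $n\lesssim|x-w|^{-d}$. This proves (b).

Part (c) is Fatou's lemma:
\[
\int_DP(x,z)\,\nu_n(dx)\le\liminf_{y\to z}\frac{G\nu_n(y)}{\delta(y)}\le\lim_{y\to z}\frac{P(y,w)}{\delta(y)}=\gamma(z,w).
\]
By (b) and \eqref{eq:ratio}, the left-hand side tends to $\gamma(w,z)$ as $n\to\infty$. Thus $\gamma(w,z)\le\gamma(z,w)$ for all $z\ne w$, and equality follows by exchanging the two points.
\end{proof}

\begin{proposition}\label{prop:local}
Let $g\in L^1(\partial D)$ and $u=P[g]$. Then \eqref{eq:local} holds for every $w\in\partial D$. If $g_r(w)\to g(w)$ as $r\to0$, the minimum is attained at $a=g(w)$.
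\end{proposition}
\begin{proof}
Fix $w$. Denote the left-hand side of \eqref{eq:local} by $I$, and the integral on the right-hand side by $H(a)$. By Tonelli's theorem, (a) and monotone convergence,
\begin{equation}\label{eq:mono}
\int_DG\mu\,d\nu_n=\int_DG\nu_n(y)\mu(y)\,dy\ \nearrow\ I .
\end{equation}
For every $a\in\R$, \eqref{eq:HS}, (c) and the symmetry of $\gamma$ give
\[
\int_DG\mu\,d\nu_n\le\int_{\partial D}F_p(a,g(z))\int_DP(x,z)\,\nu_n(dx)\,dz\le H(a).
\]
Hence $I\le H(a)$. If $I=\infty$, there is nothing more to prove.

Let $I<\infty$. By \eqref{eq:mono}, the mean of $G\mu/\varphi$ with respect to the probability measure $\varphi\,d\nu_n$ is at most $I$. So there are points $x_n\in A_n$ with $G\mu(x_n)/\varphi(x_n)\le I$, and $x_n\to w$ by (b). According to \eqref{eq:HS} with $a=u(x_n)$, this means that
\[
\int_{\partial D}F_p(u(x_n),g(z))\,\frac{P(x_n,z)}{\varphi(x_n)}\,dz\le I .
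\]
Pass to a subsequence along which $u(x_n)\to a\in[-\infty,\infty]$, and apply Fatou's lemma together with \eqref{eq:ratio}. If $a$ were infinite, the integrand would tend to infinity for all $z\ne w$. So $a$ is finite and $H(a)\le I$, which proves \eqref{eq:local}.

For this $a$, Jensen's inequality and \eqref{eq:gamma} yield
\[
F_p(a,g_r(w))\le\frac1{|S_r(w)|}\int_{S_r(w)}F_p(a,g(z))\,dz\lesssim r^{1-d}\,r^d\,H(a)\le rI .
\]
If $g_r(w)\to g(w)$, then $F_p(a,g(w))=0$, that is, $a=g(w)$.
\end{proof}

\begin{theorem}\label{th:main}
For every $g\in L^1(\partial D)$,
\[
\hdp[g]=\edp[P[g]];
\]
equivalently, \eqref{eq:douglas} holds with $u=P[g]$. Every Borel function $g$ with $\hdp[g]<\infty$ belongs to $L^p(\partial D)$, so the identity applies to it.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:local} and \eqref{eq:leb}, for almost every $w\in\partial D$,
\[
\int_DP(y,w)\mu(y)\,dy=\int_{\partial D}F_p(g(w),g(z))\gamma(w,z)\,dz .
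\]
Integrating in $w$ and using $P[1]=1$, we obtain $\edp[P[g]]=\hdp[g]$. In view of \eqref{eq:sym} and the symmetry of $\gamma$, this is \eqref{eq:douglas} multiplied by $p(p-1)$.

If $\hdp[g]<\infty$, then $\int_{\partial D}F_p(g(w),g(z))\,dz<\infty$ for some $w$, because $\gamma\gtrsim1$. The bound $F_p(a,b)\ge\frac12|b|^p-C(a,p)$ now shows that $g\in L^p(\partial D)$.
\end{proof}

\section{Trace-type results}\label{sec:trace}
Suppose now that only the harmonic function $u$ is given. Since Theorem~\ref{th:main} applies to all integrable data, it remains to show that $u$ is the Poisson integral of its trace.

Let $T\colon W^{1,q}(D)\to L^q(\partial D)$, $q=1,2$, be the Sobolev trace, that is, the continuous extension of the restriction map from the dense subspace $C^\infty(\overline D)$; see \cite[Sections 4.2 and 4.3]{EG}. We use the Gauss--Green formula
\begin{equation}\label{eq:GG}
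\int_D(f\dv V+\nabla f\cdot V)\,dy=-\int_{\partial D}Tf(z)\,V(z)\cdot\vec n_z\,dz,\qquad f\in W^{1,1}(D),
\end{equation}
for vector fields $V\in C(\overline D)\cap C^1(D)$ with bounded divergence. For smooth $f$ this is the divergence theorem on $\{\delta>t\}$ with $t\to0$, and the general case follows by density.

\begin{definition}[\cite{BFR}]
The class $\vdp$ consists of the functions $u$ with $u^{\fr{p/2}}\in W^{1,2}(D)$. The trace of such a function is $\Tr u=\big(T(u^{\fr{p/2}})\big)^{\fr{2/p}}\in L^p(\partial D)$.
\end{definition}

\begin{lemma}\label{lem:mean}
For each $x\in D$ there are nonnegative functions $m_k\in C_c^\infty(D)$ such that
\[
\int_Du\,m_k\,dy=u(x)\qquad\text{and}\qquad\lim_{k\to\infty}\int_Df\,m_k\,dy=P[Tf](x)
\]
for all $u$ harmonic in $D$ and all $f\in W^{1,1}(D)$.
\end{lemma}
\begin{proof}
Write $G_x=G(x,\cdot)$. Choose a smooth nondecreasing function $\kappa$ with $\kappa=0$ on $(-\infty,1]$ and $\kappa=1$ on $[2,\infty)$, and let
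\[
m_k=k\kappa'(kG_x)|\nabla G_x|^2,\qquad K(s)=\int_0^s\kappa(kt)\,dt .
\]
The function $K(G_x)$ has compact support in $D$ and differs from $G_x$ by a constant near $x$. Its distributional Laplacian is therefore $m_k$ minus the unit mass at $x$. Testing it against $u$ gives the first formula.

The field $V_k=(1-\kappa(kG_x))\nabla G_x$ vanishes near $x$, is continuous on $\overline D$, and satisfies $\dv V_k=-m_k$ and $V_k(z)\cdot\vec n_z=P(x,z)$. By \eqref{eq:GG},
\[
\int_Df\,m_k\,dy=P[Tf](x)+\int_D\nabla f\cdot V_k\,dy .
\]
The fields $V_k$ are uniformly bounded and tend to zero pointwise in $D$, so the last integral tends to zero.
\end{proof}

\begin{theorem}\label{th:trace}
A harmonic function $u$ on $D$ belongs to $\vdp$ if and only if $\edp[u]<\infty$. In that case $u=P[g]$ for $g=\Tr u$, and
\begin{equation}\label{eq:trace}
\hdp[g]=\edp[u]=\frac{4(p-1)}p\int_D\big|\nabla u^{\fr{p/2}}\big|^2\,dx .
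\end{equation}
\end{theorem}
\begin{proof}
Put $v=u^{\fr{p/2}}$. We may assume that $u\not\equiv0$. Then $\{u=0\}$ is a null set, by analyticity, and on its open complement $\nabla v=\frac p2|u|^{p/2-1}\nabla u$. If $v\in W^{1,2}(D)$, this gives the second equality in \eqref{eq:trace}, so $\edp[u]<\infty$. Conversely, let $\edp[u]<\infty$. The locally Lipschitz functions $(|v|-\varepsilon)_+\sgn v$ converge uniformly to $v$ as $\varepsilon\to0$, and their gradients $\mathbf 1_{\{|v|>\varepsilon\}}\nabla v$ converge in $L^2(D)$. Thus the distributional gradient of $v$ is in $L^2(D)$. On a bounded Lipschitz domain this implies $v\in W^{1,2}(D)$ \cite[Section 1.1.11]{Maz}.

Now let $v\in W^{1,2}(D)$, $x\in D$ and $\varepsilon>0$. Since $2/p<2$, the continuous function $s^{\fr{2/p}}/(1+s^2)$ vanishes at infinity. Hence there is $\psi\in C_c^\infty(\R)$ with
\begin{equation}\label{eq:psi}
|s^{\fr{2/p}}-\psi(s)|\le\varepsilon(1+s^2),\qquad s\in\R.
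\end{equation}
Approximating $v$ by smooth functions, we see that $\psi(v)$ and $v^2$ belong to $W^{1,1}(D)$, with traces $\psi(Tv)$ and $(Tv)^2=|g|^p$. We integrate the inequality $|u-\psi(v)|\le\varepsilon(1+v^2)$ against $m_k$ and let $k\to\infty$. By Lemma~\ref{lem:mean},
\[
\big|u(x)-P[\psi(Tv)](x)\big|\le\varepsilon P[1+|g|^p](x).
\]
By \eqref{eq:psi} with $s=Tv$, the same bound holds with $P[g](x)$ in place of $u(x)$. As $\varepsilon$ is arbitrary, $u(x)=P[g](x)$. The first equality in \eqref{eq:trace} now follows from Theorem~\ref{th:main}.
\end{proof}

\end{document}
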